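\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tp}{tp}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\begin{document}
\title{A note on extending normal filters without cardinal arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every regular uncountable $\kappa$ and every $\lambda\geq\kappa$, we prove that all normal filters on $P_\kappa\lambda$ extend to $\kappa$-complete ultrafilters exactly when all $\kappa$-complete filters on $\lambda^{<\kappa}$ do. This removes the assumption $\lambda^{<\kappa}=\lambda$ from a theorem of Hayut. For $\lambda>\kappa$ the result comes from a $\mathrm{ZFC}$ reduction, which treats one filter at a time and applies also to ultrafilters that are only countably complete.
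\end{abstract}
\maketitle

In \cite{Hayut2020}, Hayut answered a question of Gitik \cite{Gitik2020} with the following theorem. Suppose that $\lambda^{<\kappa}=\lambda$ and that the normal filters on $P_\kappa\lambda$ extend to $\kappa$-complete ultrafilters. Then the $\kappa$-complete filters on $\lambda$ extend as well, and conversely. He also observed that the converse can fail when $\lambda<\lambda^{<\kappa}$, which left the extension property for normal filters without a characterization in that case. In this note we characterize it for every $\lambda$. Hayut's proof uses the measurability of $\kappa$, through a two-cardinal diamond. Our proof for $\lambda>\kappa$ uses no diamond. It therefore applies also to extensions to $\delta$-complete ultrafilters for $\delta<\kappa$, the setting of the $\delta$-strongly compact cardinals of Bagaria and Magidor \cite{BagariaMagidor2014} (see \cite{FellerHoly2026} for local versions), where $\kappa$ may even be a successor cardinal.

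Throughout, $\kappa$ is a regular uncountable cardinal, $\lambda\geq\kappa$ is a cardinal, and filters are proper. A filter on $P_\kappa\lambda$ is \emph{normal} if it is $\kappa$-complete, fine, and closed under the diagonal intersections
\[\Delta_{i<\lambda}A_i=\{a\in P_\kappa\lambda\mid \forall i\in a,\ a\in A_i\}.\]
Clubs in $P_\kappa\lambda$ are taken in the sense of Jech, and they generate the least normal filter. Since $\kappa$ is a club in $P_\kappa\kappa$, we identify normal filters on $P_\kappa\kappa$ with normal filters on $\kappa$. We write $S^\mu_\rho=\{\alpha<\mu\mid\cf\alpha=\rho\}$ and $f_*\mathcal{U}=\{X\mid f^{-1}[X]\in\mathcal{U}\}$.

\begin{theorem*}
Let $\delta\leq\kappa\leq\lambda$ be uncountable cardinals, with $\kappa$ regular. Assume either that $\delta=\kappa$, or that $\kappa<\lambda$ and $2^{<\kappa}\leq\lambda^{\aleph_0}$. Then the following two statements are equivalent.
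\begin{enumerate}
\item[(a)] Each normal filter on $P_\kappa\lambda$ is contained in a $\delta$-complete ultrafilter.
\item[(b)] Each $\kappa$-complete filter on $\lambda^{<\kappa}$ is contained in a $\delta$-complete ultrafilter.
\end{enumerate}
\end{theorem*}

For $\delta=\kappa$ nothing is assumed about $\lambda$. Combined with \cite{Hayut2019}, the theorem shows that in this case (a) is always equivalent to the compactness of $\mathcal{L}_{\kappa,\kappa}$ for languages of size $2^{\lambda^{<\kappa}}$. Suppose for instance that $\cf\lambda<\kappa$. By theorems of Ketonen \cite{Ketonen1972} and Solovay \cite{Solovay1974}, the extension property for $\kappa$-complete filters on $\lambda^+$ implies $(\lambda^+)^{<\kappa}=\lambda^+$. So the extension properties for normal filters on $P_\kappa\lambda$ and on $P_\kappa\lambda^+$ are the same. By \cite{Hayut2019}, they imply the failure of $\square(\mu)$ for all regular $\mu\in[\kappa,2^{\lambda^+}]$, including $\mu=\lambda^{++}$.

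For $\lambda>\kappa$ we prove more. The next theorem needs no large cardinals, and it obtains the extension of the given filter as a Rudin--Keisler projection, along one of countably many fixed functions.

\begin{theorem}\label{thm:reduction}
Let $\kappa<\lambda$. Let $Z={}^\omega\lambda$, or assume $2^{<\kappa}\leq\lambda^{\aleph_0}$ and let $Z=P_\kappa\lambda$. There are functions $d_n\colon P_\kappa\lambda\to Z$, $n<\omega$, with the following property. For every $\kappa$-complete filter $\mathcal{F}$ on $Z$ there is a normal filter $\mathcal{F}'$ on $P_\kappa\lambda$ such that, whenever $\mathcal{U}\supseteq\mathcal{F}'$ is a countably complete ultrafilter, $\mathcal{F}\subseteq(d_n)_*\mathcal{U}$ for some $n$.
\end{theorem}

For $\lambda=\kappa$ we have the following result, in which $\kappa^{<\kappa}=\kappa$ is not assumed.

\begin{theorem}\label{thm:kappa}
Let $\delta\leq\kappa$ be uncountable. Assume that $\kappa$ is a successor cardinal, or that some $\mu<\kappa$ is $\kappa$-strongly compact, or that $\diamondsuit_\kappa$ holds. If all normal filters on $\kappa$ extend to $\delta$-complete ultrafilters, then so do all $\kappa$-complete filters on $\kappa$.
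\end{theorem}

At the end of the note we show that for $\delta<\kappa$ the main theorem cannot be stated without any assumption, and we list the cases that remain open.

Our normal filters come from the following lemma of \cite{Hayut2020}.

\begin{lemma}\label{lem:generate}
Let $\mathcal{A}$ be a non-empty family of subsets of $P_\kappa\lambda$. If the diagonal intersection of any $\lambda$-sequence from $\mathcal{A}$ is stationary, then $\mathcal{A}$ is contained in a normal filter.
\end{lemma}
\begin{proof}
Consider the supersets of the sets $C\cap\Delta_iA_i$, where $C$ is a club and $A_i\in\mathcal{A}$. This family contains $\mathcal{A}$ and the clubs, and does not contain $\emptyset$. If $p\colon\lambda\times\lambda\to\lambda$ is a bijection and $B_{p(i,j)}=A^j_i$, then every $a\in\Delta_kB_k$ which is closed under $p$ belongs to $\Delta_j\Delta_iA^j_i$. So the family is closed under diagonal intersections. It is $\kappa$-complete, because $\{a\mid\rho\subseteq a\}$ is a club for every $\rho<\kappa$.
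\end{proof}

The following notion takes the place of the normally independent families of \cite{Hayut2020}.

\begin{definition}
Let $\mathcal{F}$ be a $\kappa$-complete filter on a set $Z$, let $\rho<\kappa$ be an infinite regular cardinal, and let $d\colon P_\kappa\lambda\to{}^\rho Z$. Write $d_\eta(a)=d(a)(\eta)$, and for $X\subseteq Z$ let
\[R_X=\{a\in P_\kappa\lambda\mid d_\eta(a)\in X\text{ for all sufficiently large }\eta<\rho\}.\]
We say that $d$ \emph{traces} $\mathcal{F}$ if $\Delta_{i<\lambda}R_{X_i}$ is stationary for every sequence $\langle X_i\mid i<\lambda\rangle$ of members of $\mathcal{F}$.
\end{definition}

\begin{lemma}\label{lem:transfer}
Suppose that $d\colon P_\kappa\lambda\to{}^\rho Z$ traces $\mathcal{F}$. Then there is a normal filter $\mathcal{F}'$ on $P_\kappa\lambda$ such that for every uncountable $\delta$ and every $\delta$-complete ultrafilter $\mathcal{U}\supseteq\mathcal{F}'$, the filter $\mathcal{F}$ extends to a $\delta$-complete ultrafilter. If $\rho<\delta$, then $\mathcal{F}\subseteq(d_\eta)_*\mathcal{U}$ for some $\eta<\rho$.
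\end{lemma}
\begin{proof}
By Lemma \ref{lem:generate} there is a normal filter $\mathcal{F}'$ containing $R_X$ for all $X\in\mathcal{F}$. Given $\mathcal{U}$, let $\mathcal{W}_\eta=(d_\eta)_*\mathcal{U}$. These are $\delta$-complete ultrafilters, so we are done if one of them includes $\mathcal{F}$.

Otherwise, pick $X_\eta\in\mathcal{F}\setminus\mathcal{W}_\eta$ for each $\eta<\rho$. Then $X=\bigcap_{\eta<\rho}X_\eta$ belongs to $\mathcal{F}$ and to none of the $\mathcal{W}_\eta$. For $a\in R_X$ let $g(a)<\rho$ be least such that $d_\eta(a)\in X$ for all $\eta\geq g(a)$. For each $\eta<\rho$ we have
\[\{a\in R_X\mid g(a)\leq\eta\}\subseteq d_\eta^{-1}[X]\notin\mathcal{U}.\]
Hence $\mathcal{D}=g_*\mathcal{U}$ is a $\delta$-complete ultrafilter on $\rho$ that contains all final segments. This is impossible if $\rho<\delta$. In any case,
\[\big\{Y\subseteq Z\mid\{a\mid\{\eta<\rho\mid d_\eta(a)\in Y\}\in\mathcal{D}\}\in\mathcal{U}\big\}\]
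is a $\delta$-complete ultrafilter, and it contains every $Y$ with $R_Y\in\mathcal{U}$.
\end{proof}

To trace a filter, we build $a\in P_\kappa\lambda$ in $\omega$ steps. At each step we receive a point which lies in $X_i$ for all the indices $i$ collected so far, and we have to record this point in $a$.

\begin{definition}
Let $Z$ be a non-empty set. A \emph{$Z$-labelling} is a pair of functions $h\colon{}^{<\omega}\lambda\to P_\kappa\lambda$ and $z\colon{}^{<\omega}\lambda\to Z$ such that $\ran t\subseteq h(t)$, and $h(s)\subseteq h(t)$ whenever $s\subseteq t$. For $b\in{}^\omega\lambda$ we write $h(b)=\bigcup_{n<\omega}h(b\restriction n)$.

A \emph{decoder for $Z$} is a function $c\colon P_\kappa\lambda\to{}^\omega Z$ such that for every $Z$-labelling $(h,z)$ there is $b\in{}^\omega\lambda$ with
\[c(h(b))=\langle z(b\restriction n)\mid n<\omega\rangle.\]
\end{definition}

We will show that decoders for $\lambda$ exist whenever $\lambda>\kappa$. The technique is not new. For regular $\lambda$ it follows Shioya's proof that $P_\kappa\lambda$ splits into $\lambda^{\aleph_0}$ stationary sets \cite{Shioya1999}. For singular $\lambda$ it follows the proof, by Foreman and Magidor \cite{ForemanMagidor2001}, that stationary sets of ordinals of countable cofinality are mutually stationary. We give full proofs, because here the sequence to be coded is revealed only as the construction proceeds.

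\begin{fact}[{\cite[Chapter III, \S2]{Shelah1994}}]\label{fact:guess}
Let $\lambda\geq\aleph_2$ be regular. There are strictly increasing cofinal maps $\ell_\gamma\colon\omega\to\gamma$, for $\gamma\in S^\lambda_\omega$, such that every club in $\lambda$ includes the range of one of them.
\end{fact}

\begin{lemma}\label{lem:regular}
If $\lambda>\kappa$ is regular, then there is a decoder for $\lambda$.
\end{lemma}
\begin{proof}
Fix maps $\ell_\gamma$ as in Fact \ref{fact:guess}, and a partition $\langle S_y\mid y<\lambda\rangle$ of $S^\lambda_\kappa$ into stationary sets. Let $c(a)(n)=y$ if $\gamma=\sup a$ has cofinality $\omega$ and $\min(a\setminus\ell_\gamma(n))\in S_y$. If there is no such $y$, let $c(a)(n)=0$.

Given a $\lambda$-labelling $(h,z)$, consider the following game. In round $n$, player II chooses $\varepsilon_n<\lambda$, then player I chooses $\alpha_n<\lambda$, and then II chooses $\beta_n>\alpha_n$ in $S_{z(\langle\beta_0,\dots,\beta_{n-1}\rangle)}$. Let $b=\langle\beta_n\mid n<\omega\rangle$. Player II wins if
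\[h(b)\cap\beta_n\subseteq\varepsilon_n\quad\text{for all }n<\omega.\]
The game is closed for II, so it is determined.

Let $\tau$ be a strategy for I, viewed as a function of the moves of II. Choose recursively an increasing sequence $b=\langle\beta_n\mid n<\omega\rangle$ such that $\beta_n\in S_{z(b\restriction n)}$ and $\beta_n$ is closed under $\tau$. Since $|h(b)|<\kappa=\cf\beta_n$, there are $\varepsilon_n<\beta_n$ with $h(b)\cap\beta_n\subseteq\varepsilon_n$. Then $\tau(\varepsilon_0,\beta_0,\dots,\beta_{n-1},\varepsilon_n)<\beta_n$ for each $n$. So these moves are legal against $\tau$, and II wins with them. We conclude that II has a winning strategy.

Fix such a strategy. There is a club $C\subseteq\lambda$ such that if $\alpha\in C$ and $\alpha_0,\dots,\alpha_{n-1}<\alpha$ are moves of I, then the replies of II satisfy $\varepsilon_n<\alpha$ and $h(\langle\beta_0,\dots,\beta_{n-1}\rangle)\subseteq\alpha$. Pick $\gamma$ with $\ran\ell_\gamma\subseteq C$, and let I play $\alpha_n=\ell_\gamma(n)$. In the resulting play,
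\[h(b\restriction n)\subseteq\alpha_n,\qquad\varepsilon_n<\alpha_n<\beta_n,\qquad\beta_n\in h(b).\]
Thus $\sup h(b)=\gamma$. Since II wins, $\min(h(b)\setminus\alpha_n)=\beta_n\in S_{z(b\restriction n)}$. So $c(h(b))(n)=z(b\restriction n)$ for all $n$.
\end{proof}

By a \emph{tree with root $s$} we mean a set $T\subseteq{}^{<\omega}\lambda$ of extensions of $s$ which contains $s$, is closed under initial segments of length at least $|s|$, and has the following property: for every $t\in T$, the set $\{\beta\mid t^\frown\beta\in T\}$ is non-empty and has no largest element. We denote the supremum of this set by $\theta_T(t)$. The next lemma is the thinning argument of \cite{ForemanMagidor2001}.

\begin{lemma}\label{lem:thin}
Let $\mu>\kappa$ be regular, let $S\subseteq S^\mu_\omega$ be stationary, and let $h\colon{}^{<\omega}\lambda\to P_\kappa\lambda$. Let $T$ be a tree such that each $\theta_T(t)$ is either at most $\mu$ or a regular cardinal. Then there are $\gamma\in S$ and a tree $T'\subseteq T$ with the same root such that for all $t\in T'$:
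\begin{enumerate}
\item $h(t)\cap\mu\subseteq\gamma$.
\item $\theta_{T'}(t)=\gamma$ if $\theta_T(t)=\mu$, and $\theta_{T'}(t)=\theta_T(t)$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\gamma\in S$ and $t\in T$, let $\theta^\gamma(t)$ be the value prescribed in (2). The game $G_\gamma$ starts at the root of $T$. At a node $t$, player I chooses $\alpha<\theta^\gamma(t)$, and II moves to a node $t^\frown\beta\in T$ with $\alpha<\beta<\theta^\gamma(t)$. Player II wins if a move is always available and all the visited nodes satisfy (1). This game is closed for II. If II has a winning strategy, then the nodes visited in the plays that follow it form the required $T'$.

Suppose instead that I has a winning strategy $\tau_\gamma$ for every $\gamma\in S$. A node records all previous moves of II, so we may view $\tau_\gamma$ as a function on $T$ with $\tau_\gamma(t)<\theta^\gamma(t)$. For a large regular $\chi$, take $M\prec H_\chi$ which contains $\mu$, $h$, $T$ and $\langle\tau_\gamma\mid\gamma\in S\rangle$, and such that $\gamma=M\cap\mu$ belongs to $S$.

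We claim that II can play against $\tau_\gamma$ without leaving $M$. Let $t\in T\cap M$. If $\theta_T(t)\leq\mu$, then $\theta^\gamma(t)=M\cap\theta_T(t)$, so $\tau_\gamma(t)\in M$. If $\theta_T(t)>\mu$, then by regularity $\sup_{\gamma'\in S}\tau_{\gamma'}(t)$ is below $\theta_T(t)$, and this supremum is in $M$. In both cases elementarity gives $\beta\in M$ with $\beta>\tau_\gamma(t)$ and $t^\frown\beta\in T$, and this is a legal move.

For $t\in M$, the set $h(t)\cap\mu$ is bounded in $\mu$ and belongs to $M$, so it is included in $\gamma$. Hence II defeats $\tau_\gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:singular}
If $\lambda>\kappa$ is singular, then there is a decoder for $\lambda$.
\end{lemma}
\begin{proof}
Fix a strictly increasing sequence $\langle\nu_\xi\mid\xi<\cf\lambda\rangle$ of regular cardinals, cofinal in $\lambda$, with $\nu_0>\max(\kappa,\cf\lambda)$. For each $\xi$, partition $S^{\nu_\xi}_\omega$ into stationary sets $S^\xi_{y,\xi'}$, indexed by $y<\nu_\xi$ and $\xi'<\cf\lambda$. Given $a\in P_\kappa\lambda$, start from $\xi_0=0$ and define $y_k$ and $\xi_{k+1}$ recursively by
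\[\sup(a\cap\nu_{\xi_k})\in S^{\xi_k}_{y_k,\xi_{k+1}}.\]
Thus each supremum carries a value and tells us where to look next. If the recursion does not break down, let $c(a)=\langle y_{k+1}\mid k<\omega\rangle$. Otherwise let $c(a)$ be arbitrary.

Let $(h,z)$ be a $\lambda$-labelling. For $t\in{}^{<\omega}\lambda$ set $\xi_0(t)=0$, and for $k\leq|t|$ let $\xi_{k+1}(t)$ be the least $\xi>\xi_k(t)$ with $z(t\restriction k)<\nu_\xi$. Note that $\xi_{k+1}(t)$ depends only on $t\restriction k$. Fix $e\colon\omega\to\omega$ which takes each value infinitely often and satisfies $e(n)\leq n$. Let $T_0$ be the tree with root $s_0=\emptyset$ in which the immediate successors of $t$ are all the $t^\frown\beta$ with $\beta<\nu_{\xi_{e(|t|)}(t)}$.

We construct trees $T_0\supseteq T_1\supseteq\cdots$, where the root $s_k$ of $T_k$ has length $k$, and ordinals $\gamma_k$ of cofinality $\omega$. For $l\leq k+1$, the value $\xi_l(t)$ is the same for all $t\in T_k$. We call it $\xi_l$, and write $\mu_l=\nu_{\xi_l}$. We maintain the following for every $t\in T_k$:
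\begin{enumerate}
\item $h(t)\cap\mu_l\subseteq\gamma_l<\mu_l$ for all $l<k$.
\item If $l=e(|t|)$, then $\theta_{T_k}(t)=\gamma_l$ when $l<k$, and $\theta_{T_k}(t)=\nu_{\xi_l(t)}$ when $l\geq k$.
\end{enumerate}

Suppose that $T_k$ is given. Let $y_k=z(s_{k-1})$ if $k>0$, and let $y_0=0$. Then $y_k<\mu_k$. The ordinal $\theta_{T_k}(t)$ is below $\mu_k$ if $e(|t|)<k$, is equal to $\mu_k$ if $e(|t|)=k$, and is a regular cardinal above $\mu_k$ if $e(|t|)>k$. So Lemma \ref{lem:thin} applies to $T_k$, $\mu_k$ and $S^{\xi_k}_{y_k,\xi_{k+1}}$. Let $\gamma_k$ and $T'$ be given by it, and fix an increasing sequence $\langle\gamma_{k,n}\mid n<\omega\rangle$ cofinal in $\gamma_k$. Since $e(k)\leq k$, we have $\theta_{T'}(s_k)=\gamma_{e(k)}$. Choose $s_{k+1}={s_k}^\frown\beta\in T'$ with $\gamma_{e(k),k}<\beta<\gamma_{e(k)}$, and let $T_{k+1}$ consist of the extensions of $s_{k+1}$ in $T'$.

Let $b=\bigcup_ks_k$, and fix $l<\omega$. By (1), $h(b)\cap\mu_l\subseteq\gamma_l$. For each of the infinitely many $k$ with $e(k)=l$, the ordinal $b(k)\in h(b)$ lies between $\gamma_{l,k}$ and $\gamma_l$. Hence
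\[\sup(h(b)\cap\mu_l)=\gamma_l\in S^{\xi_l}_{y_l,\xi_{l+1}}.\]
So the recursion that defines $c(h(b))$ reproduces our $y_l$ and $\xi_l$, and $c(h(b))(k)=y_{k+1}=z(b\restriction k)$ for all $k$.
\end{proof}

\begin{lemma}\label{lem:decoder}
If $\lambda>\kappa$, then every non-empty set of cardinality at most $\lambda^{\aleph_0}$ has a decoder.
\end{lemma}
\begin{proof}
It is enough to find a decoder for ${}^\omega\lambda$. By Lemmas \ref{lem:regular} and \ref{lem:singular} there is a decoder $c$ for $\lambda$. Fix a bijection $p\colon\omega\times\omega\to\omega$ with $p(n,m)\geq n$, and let $c'(a)(n)(m)=c(a)(p(n,m))$. Given a ${}^\omega\lambda$-labelling $(h,z)$, let $z'(t)=z(t\restriction n)(m)$ when $|t|=p(n,m)$. Any $b$ that works for $c$ and $(h,z')$ also works for $c'$ and $(h,z)$.
\end{proof}

To pass from ${}^\omega\lambda$ to $P_\kappa\lambda$, we describe a subset of $a$ by its position inside $a$. This device is familiar from proofs of the two-cardinal diamond, see \cite{DonderMatet1993,Shioya2008}.

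\begin{proof}[Proof of Theorem \ref{thm:reduction}]
By Lemma \ref{lem:transfer}, it suffices to find a single $d\colon P_\kappa\lambda\to{}^\omega Z$ that traces every $\kappa$-complete filter on $Z$.

For $Z={}^\omega\lambda$, let $d$ be a decoder for $Z$. Let $\langle X_i\mid i<\lambda\rangle$ be a sequence of members of a $\kappa$-complete filter on $Z$, and let $C\subseteq P_\kappa\lambda$ be a club. By recursion on $|t|$, choose a labelling with $h(t)\in C$ and $z(t)\in\bigcap_{i\in h(t)}X_i$. Take $b$ as in the definition of a decoder, and let $a=h(b)$. Then $a\in C$. If $i\in a$, then for all large $n$ we have $i\in h(b\restriction n)$, and so $d_n(a)=z(b\restriction n)\in X_i$. Thus $a\in C\cap\Delta_iR_{X_i}$.

Now assume that $2^{<\kappa}\leq\lambda^{\aleph_0}$, and let $Z=P_\kappa\lambda$. For $x,y\subseteq w\in P_\kappa\lambda$ let
\[\tp(w,x,y)=\langle\otp w,\pi[x],\pi[y]\rangle,\]
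where $\pi\colon w\to\otp w$ is the order isomorphism. There are only $2^{<\kappa}$ such triples, so by Lemma \ref{lem:decoder} the set of them has a decoder $c$. Let us call $\langle a_n,y_n\mid n<\omega\rangle$ a \emph{presentation} of $a\in P_\kappa\lambda$ if $a=\bigcup_na_n$ and, for all $n$,
\[a_n\cup y_n\subseteq a_{n+1}\quad\text{and}\quad\tp(a_{n+1},a_n,y_n)=c(a)(n+1).\]

\begin{claim}
Each $a\in P_\kappa\lambda$ has at most one presentation.
\end{claim}
\begin{proof}
Let $\langle a_n,y_n\mid n<\omega\rangle$ and $\langle a'_n,y'_n\mid n<\omega\rangle$ be presentations of $a$. For each $n$ there is an order isomorphism $f_n\colon a_{n+1}\to a'_{n+1}$ that maps $a_n$ onto $a'_n$ and $y_n$ onto $y'_n$. Isomorphisms between well-orders are unique, so $f_{n+1}$ extends $f_n$. Then $\bigcup_nf_n$ is an order automorphism of $a$, and therefore it is the identity.
\end{proof}

Let $d(a)=\langle y_n\mid n<\omega\rangle$ if $a$ has a presentation $\langle a_n,y_n\mid n<\omega\rangle$, and let $d(a)$ be arbitrary otherwise. Let $\langle X_i\mid i<\lambda\rangle$ and $C$ be as before. For $t\neq\emptyset$, write $t^-$ for the immediate predecessor of $t$. By recursion on $|t|$ choose $h(t)\in C$ and $y(t)\in\bigcap_{i\in h(t)}X_i$ such that, for $t\neq\emptyset$,
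\[\ran t\cup h(t^-)\cup y(t^-)\subseteq h(t).\]
Let $z(t)=\tp(h(t),h(t^-),y(t^-))$, with $z(\emptyset)$ arbitrary. Take $b$ that works for $c$ and $(h,z)$, and let $a=h(b)\in C$. Then $\langle h(b\restriction n),y(b\restriction n)\mid n<\omega\rangle$ is a presentation of $a$. By the claim, $d_n(a)=y(b\restriction n)$ for all $n$. As in the first case, $a\in C\cap\Delta_iR_{X_i}$.
\end{proof}

We turn to $\lambda=\kappa$, where we will use Shelah's revised $\mathrm{GCH}$.

\begin{fact}[{\cite[Theorem 0.1]{Shelah2000}}]\label{fact:rgch}
For every cardinal $\theta\geq\beth_\omega$ there are an infinite regular $\rho<\beth_\omega$ and a family of $\theta$ many subsets of $\theta$, each of size $\rho$, such that every subset of $\theta$ of size $\rho$ is covered by fewer than $\rho$ members of the family.
\end{fact}

The next lemma is a weak form of $\clubsuit$, and both of its cases are essentially known. The first is a standard application of Fact \ref{fact:rgch}, see \cite{Shelah2000,Dzamonja2006}. The second rests on an argument of Solovay \cite{Solovay1974}, and is close to Goldberg's proof of diamond above a strongly compact cardinal \cite{Goldberg2020}.

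\begin{lemma}\label{lem:clubsuit}
Assume that $\kappa=\theta^+$ with $\theta\geq\beth_\omega$, or that $\theta<\kappa$ is $\kappa$-strongly compact. Then there are sets $Q^\alpha_\zeta\subseteq\alpha$, for $\alpha<\kappa$ and $\zeta<\theta$, with the following property. For every unbounded $Y\subseteq\kappa$ and every club $C\subseteq\kappa$ there are $\alpha\in C$ and $\zeta<\theta$ such that $\omega\leq\cf\alpha\leq\theta$, and $Q^\alpha_\zeta$ is a subset of $Y$ which is cofinal in $\alpha$.
\end{lemma}
\begin{proof}
In the first case, let $\rho$ be as in Fact \ref{fact:rgch}. For $\theta\leq\alpha<\kappa$, copy the family given there to $\alpha$ by a bijection, and let the $Q^\alpha_\zeta$ list all subsets of its members. This is possible since $2^\rho\leq\theta$. Given $Y$ and $C$, pick $\alpha\in C\setminus\theta$ of cofinality $\rho$ and a set $Y'\subseteq Y\cap\alpha$ of order type $\rho$, cofinal in $\alpha$. Some member of the family meets $Y'$ in a set of size $\rho$, and this intersection is as required.

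In the second case, fix a partition $\langle S_y\mid y<\kappa\rangle$ of $S^\kappa_\omega$ into stationary sets. For $\alpha<\kappa$ with $\omega<\cf\alpha<\theta$, let
\[x_\alpha=\{y<\alpha\mid S_y\cap\alpha\text{ is stationary in }\alpha\}.\]
Then $|x_\alpha|\leq\cf\alpha<\theta$. As $\theta$ is inaccessible, we can let the $Q^\alpha_\zeta$ list all subsets of $x_\alpha$. Let $j\colon V\to M$ be the ultrapower by a fine $\theta$-complete ultrafilter on $P_\theta\kappa$, and let $\gamma=\sup j[\kappa]$. Then $\omega<\cf^M\gamma<j(\theta)$ and $\gamma<j(\kappa)$. The map $j$ is continuous at ordinals of cofinality $\omega$. So if $D\in M$ is a club in $\gamma$, then $j^{-1}[D]$ is unbounded in $\kappa$ and closed under limits of $\omega$-sequences, and hence it meets every $S_y$. It follows that $j[\kappa]\subseteq j(x)_\gamma$. Given $Y$ and $C$, we have $\gamma\in j(C)$, and $j(x)_\gamma\cap j(Y)\supseteq j[Y]$ is cofinal in $\gamma$. By elementarity there is $\alpha\in C$ such that $\omega<\cf\alpha<\theta$ and $x_\alpha\cap Y$ is cofinal in $\alpha$.
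\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
Let $\mathcal{D}$ be a $\delta$-complete ultrafilter extending the club filter on $\kappa$. Its existence implies that there is a measurable cardinal $\leq\kappa$. So either Lemma \ref{lem:clubsuit} applies or $\diamondsuit_\kappa$ holds. Let $\mathcal{F}$ be a $\kappa$-complete filter on $\kappa$. If $\bigcap\mathcal{F}\neq\emptyset$, then a principal ultrafilter extends $\mathcal{F}$. We may therefore assume that $\mathcal{F}$ contains all final segments of $\kappa$.

Suppose first that Lemma \ref{lem:clubsuit} applies. For $\zeta<\theta$ and infinite regular $\rho\leq\theta$, define $d^{\zeta,\rho}\colon\kappa\to{}^\rho\kappa$ as follows. Let $d^{\zeta,\rho}(\alpha)$ be an increasing $\rho$-sequence from $Q^\alpha_\zeta$ which is cofinal in $\alpha$, if there is one, and let it be arbitrary otherwise. By Lemma \ref{lem:transfer}, it suffices to show that one of these functions traces $\mathcal{F}$.

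Assume that none does. For each pair $\zeta,\rho$, let the sequence $\langle X^{\zeta,\rho}_i\mid i<\kappa\rangle$ from $\mathcal{F}$ and the club $C^{\zeta,\rho}$ witness the failure. There are fewer than $\kappa$ pairs, so $X_i=\bigcap_{\zeta,\rho}X^{\zeta,\rho}_i$ belongs to $\mathcal{F}$. Choose an increasing sequence $\langle y_\beta\mid\beta<\kappa\rangle$ with $y_\beta\in\bigcap_{i\leq\beta}X_i$, and let $Y$ be its range. Let $C\subseteq\bigcap_{\zeta,\rho}C^{\zeta,\rho}$ be a club of ordinals closed under $\beta\mapsto y_\beta$. Take $\alpha\in C$ and $\zeta$ as in Lemma \ref{lem:clubsuit}, and let $\rho=\cf\alpha$. For $i<\alpha$ we have $y_i<\alpha$ and $Y\setminus y_i\subseteq X_i$, so the sequence $d^{\zeta,\rho}(\alpha)$ is eventually in $X^{\zeta,\rho}_i$. This contradicts the choice of $C^{\zeta,\rho}$.

Suppose now that $\diamondsuit_\kappa$ holds. Here we adapt the argument of \cite{Hayut2020}. Fix families $u_\alpha\subseteq\mathcal{P}(\alpha)$ such that for every sequence $\langle V_k\mid k<\kappa\rangle$ of subsets of $\kappa$, the equality $u_\alpha=\{V_k\cap\alpha\mid k<\alpha\}$ holds for stationarily many $\alpha$. For $X\subseteq\kappa$ let $G_X=\{\alpha<\kappa\mid X\cap\alpha\in u_\alpha\}$. Let $\mathcal{A}$ consist of the following sets:
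\begin{enumerate}
\item $G_X$, for each $X\in\mathcal{F}$.
\item $\{\alpha<\kappa\mid\alpha\in G_{Y_\eta}\text{ for exactly one }\eta\}$, for each partition $\langle Y_\eta\mid\eta<\rho\rangle$ of $\kappa$ into $\rho<\delta$ possibly empty pieces.
\end{enumerate}
If $\mathcal{U}\supseteq\mathcal{A}$ is a $\delta$-complete ultrafilter, then $\{X\mid G_X\in\mathcal{U}\}$ includes $\mathcal{F}$ and selects exactly one piece from each partition as in (2). A family with the latter property is a $\delta$-complete ultrafilter. So it remains to verify the hypothesis of Lemma \ref{lem:generate}.

Let $B_i\in\mathcal{A}$ for $i<\kappa$, and fix a description of each $B_i$ in the form (1) or (2). Let $\langle X_i\mid i<\kappa\rangle$ be a sequence from $\mathcal{F}$ that lists all the sets $X$ used in the descriptions of the form (1). Pick $f(\beta)\in\bigcap_{i\leq\beta}X_i$ for $\beta<\kappa$. Then $\mathcal{W}=f_*\mathcal{D}$ is a $\delta$-complete ultrafilter containing every $X_i$. Choose $V_k\in\mathcal{W}$ and $V'_k\notin\mathcal{W}$, for $k<\kappa$, which together list all the sets $X$ and $Y_\eta$ used in the descriptions. For club many $\alpha$, the sets used for the $B_i$ with $i<\alpha$ are listed before $\alpha$, and $V_k\cap\alpha\neq V'_l\cap\alpha$ for all $k,l<\alpha$. Stationarily many of these $\alpha$ satisfy $u_\alpha=\{V_k\cap\alpha\mid k<\alpha\}$. For such an $\alpha$ and any set $X$ listed before it, $\alpha\in G_X$ if and only if $X\in\mathcal{W}$. Hence $\alpha\in B_i$ for all $i<\alpha$.
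\end{proof}

\begin{proof}[Proof of the main theorem]
Since $|P_\kappa\lambda|=\lambda^{<\kappa}$ and normal filters are $\kappa$-complete, (b) implies (a).

Assume (a). If $\kappa<\lambda$ and $2^{<\kappa}\leq\lambda^{\aleph_0}$, then (b) follows from Theorem \ref{thm:reduction} with $Z=P_\kappa\lambda$, because a projection of a $\delta$-complete ultrafilter is $\delta$-complete.

Suppose that $\delta=\kappa$. Extend the club filter on $P_\kappa\lambda$ to a $\kappa$-complete ultrafilter, and project it along $a\mapsto\sup(a\cap\kappa)$. This shows that $\kappa$ is measurable, so $2^{<\kappa}=\kappa$ and $\diamondsuit_\kappa$ holds. If $\lambda>\kappa$, we are in the case just treated. If $\lambda=\kappa$, then $\lambda^{<\kappa}=\kappa$ and Theorem \ref{thm:kappa} applies.
\end{proof}

For $\delta<\kappa$, statement (a) does not imply (b) in general. To see this, start with a supercompact $\delta$ such that $2^\delta=2^{\delta^+}=\delta^{++}$, which can be arranged using \cite{Laver1978}. Let $\lambda=\kappa=\delta^+$ and $\theta=\lambda^{<\kappa}=\delta^{++}$. Add a non-reflecting stationary set $E\subseteq S^{\theta^+}_\omega$ by initial segments. This forcing adds no $\theta$-sequences, so in the extension $\delta$ is $\theta$-strongly compact and $2^\kappa=\theta$. Every filter on $\kappa$ has at most $\theta$ members, so (a) holds by \cite[Theorem 22.17]{Kanamori}.

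To refute (b) in this model, fix a cofinal set $L_\alpha\subseteq\alpha$ of order type $\omega$ for each $\alpha\in E$. Since $E$ does not reflect, any $\theta$ many of these sets have an injective choice function. By Fodor's lemma, the whole family has none. As $\theta^{<\kappa}=\theta$, the Engelking--Kar{\l}owicz theorem \cite{EK1965} gives a set $Z\subseteq\prod_{\alpha\in E}L_\alpha$ of size $\theta$ such that every partial choice function of size $<\kappa$ extends to a member of $Z$. The sets $\{f\in Z\mid f(\alpha)\neq f(\beta)\}$, for distinct $\alpha,\beta\in E$, generate a $\kappa$-complete filter on $Z$. A countably complete ultrafilter extending this filter would decide each value $f(\alpha)$, and so would give an injective choice function on all of $E$.

Our results are complete for $\delta=\kappa$, but they leave two cases open for $\delta<\kappa$. First, if $\kappa<\lambda$ and $2^{<\kappa}>\lambda^{\aleph_0}$, then by Theorem \ref{thm:reduction} statement (a) implies the extension property for $\kappa$-complete filters on $\lambda^{\aleph_0}$, and we do not know its exact strength. Second, we do not know whether Theorem \ref{thm:kappa} holds without its additional assumption. A counterexample would have to be a weakly inaccessible cardinal which carries a uniform countably complete ultrafilter, has no strongly compact cardinal below it, and at which diamond fails.

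\end{document}
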